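\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}_M}

\title{Hausdorff and Minkowski dimensions\\ of general multiplicative subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the upper Minkowski dimension of every closed set of digit sequences invariant under the maps $(x_k)\mapsto(x_{rk})$, and show that it is attained outside a set of scales of logarithmic density zero. If the set is also invariant under permutations of the large primes, its Minkowski dimension exists. If large primes may moreover be replaced by products of primes, we obtain a variational formula for the Hausdorff dimension and decide when the two dimensions agree. It follows that the extremal density and the exponential growth rate exist for sets of integers avoiding any family of homogeneous multiplicative configurations.

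\medskip\noindent
{\bf R\'esum\'e.} Nous d\'eterminons la dimension de Minkowski sup\'erieure de tout ferm\'e invariant par les entiers multiplicatifs. Sous des hypoth\`eses de sym\'etrie portant sur les grands nombres premiers, nous montrons que la dimension de Minkowski existe et nous calculons la dimension de Hausdorff.
\end{abstract}

\section{Introduction}

Let $\A=\{0,\dots,m-1\}$ and give $\Sigma_m=\A^\N$ the metric $m^{-\min\{n:\,x_n\ne x'_n\}}$. Dimensions do not change if sequences are read as base $m$ expansions of reals. Furstenberg \cite{Fu} proved that every closed shift-invariant subset of $\Sigma_m$ has Hausdorff and Minkowski dimension equal to its entropy divided by $\log m$. We look for a counterpart of this theorem for \emph{multiplicative subshifts}, that is, nonempty closed sets $X\subset\Sigma_m$ such that
\[
M_rX\subset X\ \text{ for all } r\in\N,\qquad\text{where } (M_rx)_k=x_{rk}.
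\]

The basic example is $X_G=\{x\in\Sigma_2: x_kx_{2k}=0\text{ for all }k\}$. Fan, Liao and Ma \cite{FLM} found that $\dim_M(X_G)=0.82429\ldots$, and Kenyon, Peres and Solomyak \cite{KPS1} that $\dim_H(X_G)=0.81137\ldots$ These results were extended in \cite{KPS2}, and by Peres, Schmeling, Seuret and Solomyak \cite{PSSS}, to sets that are products over the cosets of a finitely generated semigroup. For an integer $y\ge3$, let $S_y$ consist of the positive integers whose prime factors are all at most $y$, and $R_y$ of those whose prime factors all exceed $y$. Both dimensions are computed in \cite{PSSS} for
\[
\Pi_y(\Omega)=\{x\in\Sigma_m:\ (M_rx)|_{S_y}\in\Omega\ \text{ for all } r\in R_y\},\qquad \Omega\subset\A^{S_y}\text{ closed}.
\]
Later work, such as \cite{FSW,BHLL}, also rests on a splitting of $\N$ into independent pieces. A general multiplicative subshift has no such splitting, since its constraints may involve all the primes. It is only the intersection of the decreasing sequence of product sets
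\[
X_y:=\Pi_y(X|_{S_y}),
\]
and dimension can drop under decreasing intersections.

Our first result needs no further hypothesis. For the others we use two kinds of symmetry. Fix an integer $y_0\ge3$. A \emph{substitution} is a completely multiplicative map $\phi:\N\to\N$ that fixes the primes $p\le y_0$ and whose values at the primes are pairwise coprime squarefree integers greater than 1. It is a \emph{relabeling} if these values are all prime. We call $X$ \emph{symmetric} if, for some $y_0$, we have $(x_{\phi(k)})_{k\ge1}\in X$ for all $x\in X$ and all relabelings $\phi$. We call $X$ \emph{strongly symmetric} if this holds for all substitutions.

Every multiplicative subshift of the form $\Pi_y(\Omega)$ is strongly symmetric; this includes $X_G$ and all other multiplicative subshifts of finite type. Moreover, substitutions are injective and preserve products, divisibility, greatest common divisors, least common multiples and perfect powers. So any homogeneous restriction on a set of integers expressed in these terms gives a strongly symmetric subshift of $\Sigma_2$. Examples are: no element divides another; no three elements form a geometric progression; no three have equal pairwise least common multiples; no $k$ have a $k$-th power as their product.

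Write $[t]=\N\cap[1,t]$. For a finite set $F\subset\N$, let $L_X(F)=\log_m\#(X|_F)$, and let $H^\mu(F)$ be the entropy, in base $m$, of $x|_F$ under a probability measure $\mu$.

\begin{theorem}\label{thm-M}
Let $X$ be a multiplicative subshift.

{\rm (i)} We have
\[
\udim(X)=\lim_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{L_X([n])}{n^2}=\lim_{y\to\infty}\dim_M(X_y),
\]
and $L_X([n])/n$ tends to this number along a set of $n$ of logarithmic density one.

{\rm (ii)} If $X$ is symmetric, then $\dim_M(X)$ exists.
\end{theorem}

Note that $L_X([n])=\max_\mu H^\mu([n])$, the maximum being over probability measures on $X$. The Hausdorff dimension is obtained by moving this maximum outside the sum. A closed set $Y\subset\Sigma_m$ is \emph{spherically symmetric} if, for each $n$, all words of $Y|_{[n]}$ have the same number of extensions in $Y|_{[n+1]}$.

\begin{theorem}\label{thm-H}
Let $X$ be a multiplicative subshift.

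{\rm (i)} The limit
\[
s(X):=\lim_{N\to\infty}\frac1{\log N}\max_\mu\sum_{n\le N}\frac{H^\mu([n])}{n^2}
\]
exists and equals $\lim_{y\to\infty}\dim_H(X_y)$. In particular, $\dim_H(X)\le s(X)$.

{\rm (ii)} If $X$ is strongly symmetric, then $\dim_H(X)=s(X)$.

{\rm (iii)} If $X$ is strongly symmetric, then $\dim_H(X)=\dim_M(X)$ if and only if $X$ contains a spherically symmetric set $Y$ with $L_Y([n])/n\to\dim_M(X)$ along a set of logarithmic density one.
\end{theorem}

Neither symmetry assumption can be omitted. Suppose that $X$ consists of the sequences vanishing at all multiples of the elements of a given set of integers. Then Theorem~\ref{thm-M}(i) is the theorem of Davenport and Erd\H{o}s \cite{DE} on sets of multiples. Besicovitch's set of multiples without a density \cite{Be} shows that $\dim_M(X)$ need not exist. Example~\ref{ex} below is symmetric and has $\dim_H(X)=0$ and $s(X)\ge7/8$.

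A second motivation comes from counting sets of integers. Cameron and Erd\H{o}s \cite{CE} conjectured that the number of subsets of $[n]$ in which no element divides another has an exponential growth rate. This was proved by Angelo \cite{An}. Liu, Pach and Palincza \cite{LPP} and McNew \cite{Mc} refined the result and treated related conditions, and finite systems of dilates go back to \cite{GSW}. In all these cases the problem breaks into bounded pieces once a small proportion of the integers is discarded. Theorem~\ref{thm-M} requires nothing of the kind; see Section~\ref{sec-gen}.

We do not have a formula for $\dim_H(X)$ without strong symmetry. Nor do we know whether exceptional scales occur in Theorem~\ref{thm-M}(i) for particular conditions that involve addition, such as the absence of solutions to $1/a=1/b+1/c$.

\section{Proof of Theorem~\ref{thm-M}}\label{sec-M}

The letter $p$ denotes a prime, and the standard facts about primes that we use can be found in \cite{MV}. Each positive integer is uniquely of the form $rn$ with $r\in R_y$ and $n\in S_y$. Put
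\[
\gamma_y=\sum_{n\in S_y}\frac1n=\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
The set $R_y$ is periodic with density $1/\gamma_y$, and $\gamma_y\le2\log y$ for large $y$ by Mertens' theorem. For $z\ge y$,
\begin{equation}\label{rho}
\rho(r)=\frac{\gamma_y}{\gamma_z\,r},\qquad r\in R_y\cap S_z,
\end{equation}
is a probability distribution. Let $\Omega$ be a nonempty closed set and $\mu$ a probability measure in $\A^{S_y}$, or in a space with more coordinates. Define
\begin{align*}
d_y(\Omega)&=\frac1{\gamma_y}\int_1^\infty L_\Omega(S_y\cap[t])\,\frac{dt}{t^2},\\
s_y(\mu)&=\frac1{\gamma_y}\int_1^\infty H^\mu(S_y\cap[t])\,\frac{dt}{t^2}
=\frac1{\gamma_y}\sum_{n\in S_y}\frac1n\,H^\mu(x_n\mid x_k:\ k\in S_y,\ k<n).
\end{align*}

\begin{prop}[see {\cite[Section 2]{PSSS}}]\label{psss}
For every nonempty closed $\Omega\subset\A^{S_y}$ we have $\dim_M\Pi_y(\Omega)=d_y(\Omega)$ and $\dim_H\Pi_y(\Omega)=\max_\mu s_y(\mu)$, where $\mu$ ranges over the probability measures on $\Omega$.
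\end{prop}

The nonnegative function $L=L_X$ has the following two properties.

\smallskip
(a) $L(F)\le\#F$ and $L(rF)\le L(F)$ for all $r\in\N$.

(b) If $1_F\le\sum_iw_i1_{F_i}$, a finite sum with $w_i\ge0$, then $L(F)\le\sum_iw_iL(F_i)$.
\smallskip

\noindent
Property (a) follows from invariance. Property (b) is Shearer's inequality \cite{CGFS}. To recall why, let $\mu$ be uniform on $X|_F$. Then $L(F_i)\ge\sum_{n\in F\cap F_i}H^\mu(x_n\mid x_k:k\in F,\,k<n)$ by the chain rule, and we sum with weights $w_i$. In particular $L$ is monotone and subadditive. Write $a(t)=L([t])/t$ and $d_y=d_y(X)=\dim_M(X_y)$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-M}(i).}
The argument is modeled on the elementary proof of the Davenport--Erd\H{o}s theorem \cite{DE}. Set
\[
L_y(F)=\sum_{r\in R_y}L(\{n\in S_y:\ rn\in F\}).
\]
Then $L\le L_y$ by (a) and (b). The step function $\ell(t)=L(S_y\cap[t])$ vanishes for $t<1$ and has a jump $c_n\in[0,1]$ at each $n\in S_y$. By dominated convergence,
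\begin{equation}\label{upper}
\frac{L_y([t])}t=\sum_{n\in S_y}c_n\frac{\#(R_y\cap[t/n])}t\ \longrightarrow\ \frac1{\gamma_y}\sum_{n\in S_y}\frac{c_n}n=d_y\qquad(t\to\infty).
\end{equation}
Thus $\limsup a(t)\le d_y$.

Now let $z\ge y$. We have $L_y(S_z\cap[t])=\sum_{r\in R_y\cap S_z}\ell(t/r)$ and $\int_1^\infty\ell(t/r)\,t^{-2}dt=\gamma_yd_y/r$. Since $S_z\cap[t]=[t]$ for $t\le z$, it follows from (\ref{rho}) that
\[
\gamma_z(d_y-d_z)=\int_1^\infty(L_y-L)(S_z\cap[t])\,\frac{dt}{t^2}\ \ge\ \int_1^z\Bigl(\frac{L_y([t])}t-a(t)\Bigr)\frac{dt}t\ \ge\ 0 .
\]
So $d_y$ decreases to a limit $d$. Divide by $\log z$ and use (\ref{upper}) and $\gamma_z\le2\log z$. This gives
\[
\limsup_{z\to\infty}\frac1{\log z}\int_1^z|a(t)-d|\,\frac{dt}t\le3(d_y-d).
\]
As $y$ is arbitrary,
\begin{equation}\label{mean}
\int_1^z|a(t)-d|\,\frac{dt}t=o(\log z).
\end{equation}
Hence $a(n)\to d$ along a set of logarithmic density one, and $\udim(X)=\limsup a(n)=d$. The sum in the theorem differs from $\int_1^Na(t)\,dt/t$ by $O(1)$. \qed

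\medskip

For part (ii) we show that a small value of $a$ persists over a long range of scales. To do so we cover $[N^\lambda]$ by random copies of $[N]$, in which each large prime $p$ is replaced by a prime close to $p^\lambda$. A similar rescaling of the primes is familiar from the theory of mean values of multiplicative functions \cite{GS}.

\begin{lemma}\label{stable}
Suppose that $L$ satisfies {\rm(a)} and {\rm(b)}, and that $L(\phi F)\le L(F)$ for all relabelings $\phi$. For every $\delta>0$ there is $\eps>0$ such that $a(N^\lambda)\le a(N)+\delta$ for all large $N$ and all $\lambda\in[1,1+\eps]$.
\end{lemma}

\noindent{\bf Proof.}
We may take $\delta$ small and prove the bound with $O(\delta)$ in place of $\delta$. All implied constants are absolute. Choose an integer $U\ge\max(\delta^{-2},\log y_0)$ and put $\eps=\delta^2/U$. For $j\ge U^2$ let $u_j=\sqrt j$ and
\[
P_j=\{p:\ u_j<\log p\le u_{j+1}\},\qquad P'_j=\{p:\ \lambda u_j<\log p\le\lambda u_{j+1}\}.
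\]
Note that $1/(3u_j)\le u_{j+1}-u_j\le1/(2u_j)$. The prime number theorem, in the form $\pi(x)=\mathrm{li}(x)+O(x/\log^3x)$, gives
\[
\#P'_j=\frac{(u_{j+1}-u_j)\,e^{\lambda u_j}}{u_j}\bigl(1+O(1/u_j)\bigr),
\]
and the same formula with $\lambda=1$ for $\#P_j$. Hence, with $k_j=\min(\#P_j,\#P'_j)$ and an absolute constant $C$,
\begin{equation}\label{primes}
\frac{k_j}{\#P'_j}\ge\exp\Bigl(-(\lambda-1)u_j-\frac C{u_j}\Bigr),\qquad \sum_{p\in P'_j}\frac1p=O(1/j).
\end{equation}

Let $G$ be the set of $n\le e^{-4\delta}N^\lambda$ of the form $n=b\,p_1\cdots p_h$, where $b$ has no prime factor above $e^U$, each $p_i$ lies in $P'_{j_i}$, the $j_i$ are distinct, and
\[
\log b\le U/\delta,\qquad \sum_{i\le h}1/u_{j_i}\le\delta .
\]
We claim that $G$ contains all but $O(\delta N^\lambda)$ elements of $[N^\lambda]$. The proportion with a prime factor in $(e^U,e^{\lambda U}]$ is at most $\log\lambda+O(1/U)$. By (\ref{primes}), the proportion with two prime factors, possibly equal, in the same $P'_j$ is $O(\sum_{j\ge U^2}j^{-2})=O(U^{-2})$. The mean of $\log b$ is at most $\sum_{p\le e^U}(\log p)/(p-1)=O(U)$. The mean of $\sum_j\sum_{p\in P'_j,\,p\mid n}1/u_j$ is $O(\sum_{j\ge U^2}j^{-3/2})=O(1/U)$. Markov's inequality now proves the claim.

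For each of the finitely many $j$ with $u_j\le\log N$, choose a uniformly random subset $Q_j\subset P'_j$ of size $k_j$, independently. Then choose a relabeling $\phi$ that fixes the primes up to $e^U$ and satisfies $\phi(P_j)\supset Q_j$ for these $j$. Let $n\in G$ be as above. If $p_i\in Q_{j_i}$ for all $i$, then $n=\phi(n')$, where
\[
\log n'\le\log b+\sum_iu_{j_i+1}\le\log b+\frac{\log(n/b)}\lambda+\frac\delta2
\le\frac{\log n}\lambda+\frac{\eps U}\delta+\frac\delta2\le\log N .
\]
Since $\sum_iu_{j_i}\le\log N$, it follows from (\ref{primes}) that
\[
\mathbb P\bigl(n\in\phi([N])\bigr)\ge\prod_i\frac{k_{j_i}}{\#P'_{j_i}}\ge e^{-C\delta}N^{1-\lambda}\qquad(n\in G).
\]
By (b), $L(G)\le e^{C\delta}N^{\lambda-1}\,\E L(\phi([N]))\le e^{C\delta}N^\lambda a(N)$. Adding the integers outside $G$, we obtain $a(N^\lambda)\le a(N)+O(\delta)$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-M}(ii).}
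If $X$ is symmetric, Lemma~\ref{stable} applies to $L_X$. Suppose that $a(N)\le d-2\delta$ for some $\delta>0$ and arbitrarily large $N$. For these $N$ we have $a\le d-\delta$ throughout $[N,N^{1+\eps}]$. The integral in (\ref{mean}) with $z=N^{1+\eps}$ is then at least $\delta\eps\log N$, a contradiction. Hence $a(N)\to d$. \qed

\section{Proof of Theorem~\ref{thm-H}}

Put $s_y=\dim_H(X_y)$. Every measure on $X|_{S_y}$ lifts to $X$, so $s_y$ is the maximum of $s_y(\mu)$ over probability measures on $X$. The numbers $s_y$ decrease to a limit $s\ge\dim_H(X)$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-H}(i).}
Fix $y$, let $N\ge y$, and let $\mu$ be a probability measure on $X$. For $r\in R_y$ put $\ell_r(t)=H^\mu(rS_y\cap[t])$. The image of $\mu$ under $M_r$ is again a measure on $X$, so
\[
\int_1^\infty\ell_r(t)\,\frac{dt}{t^2}\le\frac{\gamma_ys_y}r,\qquad\text{while}\qquad H^\mu(S_N\cap[t])\le\sum_{r\in R_y\cap S_N}\ell_r(t).
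\]
Also $\gamma_y\sum_{r\in R_y\cap[N]}1/r=\log N+O_y(1)$. For $t\le N$ only the terms with $r\le N$ are nonzero, whence
\[
\int_1^NH^\mu([t])\,\frac{dt}{t^2}\le s_y\log N+O_y(1).
\]
To the integral over $t>N$ the terms with $r\le N$ contribute $O_y(1)$, because $\ell_r(t)\le\#(S_y\cap[t/r])=O_y(\sqrt{t/r})$. The terms with $r>N$ contribute at most $s_y(\gamma_N-\log N)+O_y(1)$. So if $s_N(\mu)=s_N$, then
\[
\int_1^NH^\mu([t])\,\frac{dt}{t^2}\ge s_y\log N-\gamma_N(s_y-s_N)-O_y(1).
\]
The integral differs from the sum in the theorem by $O(1)$. Divide both estimates by $\log N$, let $N\to\infty$, and then let $y\to\infty$. This shows that $s(X)$ exists and equals $s$. \qed

\medskip

For parts (ii) and (iii), assume that $X$ is strongly symmetric and that $y\ge y_0$. We shall approximate $X$ by product sets from the inside. Let $R^*_y$ be the set of squarefree elements of $R_y$. For $F\subset S_y$, call a nonempty closed set $\Omega\subset\A^F$ \emph{free} (at level $y$) if for every map $\omega:R^*_y\to\Omega$ there is $x\in X$ with
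\[
(M_rx)|_F=\omega(r)\qquad\text{for all } r\in R_y^* .
\]
Projections and nonempty closed subsets of free sets are free. By compactness, $\Omega\subset\A^{S_y}$ is free if all its finite projections are.

Suppose that $\Omega\subset\A^{S_y}$ is free. Then each point of $\Pi_y(\Omega)$ agrees with a point of $X$ except at multiples of $p^2$, $p>y$, and there are at most $n/y$ such multiples in $[n]$. So a cover of $X$ by cylinders becomes a cover of $\Pi_y(\Omega)$ when each cylinder of length $n$ is replaced by at most $m^{n/y}$ cylinders of that length. By Proposition~\ref{psss}, for every probability measure $\mu$ on $\Omega$,
\begin{equation}\label{inner}
s_y(\mu)\le\dim_H(X)+\frac1y,\qquad d_y(\Omega)\le\dim_M(X)+\frac1y .
\end{equation}

\begin{prop}\label{free}
For every $y\ge y_0$ there is a probability measure $\mu$ on $\A^{S_y}$ with free support and $s_y(\mu)\ge s$.
\end{prop}

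The proof uses the link between entropy and combinatorial independence (see \cite{KL}), in the following sequential form. The idea of using the number of shattered sets as a potential comes from \cite{AHHM}.

\begin{lemma}\label{shatter}
Let $(\xi_v)_{v\in V}$ be random variables with values in a finite set $B$, indexed by a finite linearly ordered set. Let $q_v$ be the conditional law of $\xi_v$ given $(\xi_w)_{w<v}$. Fix a nonempty $\Omega\subset B$, and call $W\subset V$ shattered if $(\xi_w)_{w\in W}$ takes every value in $\Omega^W$ with positive probability. If there are $Z$ shattered sets, counting the empty set, then
\[
\sum_{v\in V}\E\min_{a\in\Omega}q_v(a)\le2\,\#\Omega\,\log Z .
\]
\end{lemma}

\noindent{\bf Proof.}
Let $\mathcal W_v$ be the family of subsets of $\{w:w\ge v\}$ that are shattered under the conditional law given $(\xi_w)_{w<v}$. These families decrease from one of size $Z$ to $\{\emptyset\}$, which is reached after the last index. Each is closed under taking subsets, so at most half of the members of $\mathcal W_v$ contain $v$.

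Condition on $(\xi_w)_{w<v}$ and suppose that $q_v(a)>0$ for all $a\in\Omega$. Let $\mathcal W^a\subset\mathcal W_v$ be the next family in the event $\xi_v=a$. If $W\in\mathcal W^a$ for all $a\in\Omega$, then $W\cup\{v\}\in\mathcal W_v$. So $\bigcap_{a\in\Omega}\mathcal W^a$ has at most $\frac12\#\mathcal W_v$ members, and for some $a\in\Omega$,
\[
\#\mathcal W^a\le\Bigl(1-\frac1{2\,\#\Omega}\Bigr)\#\mathcal W_v .
\]
The expected decrease of $\log\#\mathcal W_v$ at this step is therefore at least $\min_{a\in\Omega}q_v(a)/(2\,\#\Omega)$. This is trivially true also when the minimum is zero. Now sum over $v$. \qed

\medskip
\noindent{\bf Proof of Proposition~\ref{free}.}
Fix $K\in\N$ and put $F=S_y\cap[K]$, $B=\A^F$ and $\tau_K=\gamma_y^{-1}\sum_{n\in S_y\setminus F}1/n$. For a probability vector $q$ on $B$ define
\[
h(q)=\frac1{\gamma_y}\sum_{n\in F}\frac1n\,H^q(x_n\mid x_{n'}:\ n'\in F,\ n'<n),\qquad
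g(q)=\sum_{\Omega}\ \min_{a\in\Omega}q(a),
\]
where $\Omega$ runs over the nonempty subsets of $B$ that are not free. Both functions are continuous, $0\le h\le1$, and $g(q)=0$ implies that the support of $q$ is free. Given $\eps\in(0,1)$, we shall construct a random vector $q$ with
\begin{equation}\label{goal}
\E\,g(q)\le\eps^2,\qquad \E\,h(q)\ge s-\tau_K-\eps .
\end{equation}

\emph{Step 1: cubes.} Let $\pi_1<\pi_2<\cdots$ be the primes above $y$. By compactness there is $k\ge1$ such that, for every non-free $\Omega\subset B$, some map from the divisors of $\pi_1\cdots\pi_k$ to $\Omega$ is not of the form $r\mapsto(M_rx)|_F$ with $x\in X$. By a \emph{cube} we mean a set
\[
\Bigl\{c\prod_{i\in I}b_i:\ I\subset[k]\Bigr\},\qquad c\in\N,\quad b_1,\dots,b_k\in R^*_y\setminus\{1\}\ \text{pairwise coprime}.
\]
Take a substitution $\phi$ that fixes the primes up to $y$ and has $\phi(\pi_i)=b_i$ for $i\le k$. For $x\in X$ the sequence $(x_{c\phi(n)})_{n\ge1}$ lies in $X$. Hence on every cube, and for every non-free $\Omega$, some map into $\Omega$ is not of the form $r\mapsto(M_rx)|_F$ with $x\in X$.

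\emph{Step 2: grids.} Let $T\in\N$ and $r\in R_y$, and let $p_1,\dots,p_{kT}$ be primes with
\begin{equation}\label{growth}
p_j>yK\,p_1\cdots p_{j-1}\qquad(1\le j\le kT).
\end{equation}
For $v\in V=[T]^k$ put
\[
r_v=r\prod_{i=1}^k\prod_{j=1}^{v_i}p_{(i-1)T+j},
\]
and order $V$ by the size of $r_v$. By (\ref{growth}), $w<v$ implies $Kr_w<r_v$. Let $x$ be distributed according to a probability measure $\nu$ on $X$. Put $\xi_v=(M_{r_v}x)|_F$, and define $q_v$ as in Lemma~\ref{shatter}.

The map $v\mapsto r_v$ sends every product of $k$ two-element sets onto a cube. By Step 1, a set shattered for a non-free $\Omega$ contains no such product. A theorem of Erd\H{o}s \cite{Er} says that a subset of $[T]^k$ containing no product of $k$ two-element sets has $o(T^k)$ elements as $T\to\infty$. So there are $\exp(o(T^k))$ shattered sets. By Lemma~\ref{shatter} we can fix $T$, independently of $r$, the $p_j$ and $\nu$, so that
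\begin{equation}\label{small}
T^{-k}\sum_{v\in V}\E\,g(q_v)\le\eps^2 .
\end{equation}

\emph{Step 3: a random grid.} Choose finite sets of primes $\mathcal P_1,\dots,\mathcal P_{kT}$, one after another, so that (\ref{growth}) holds whenever $p_j\in\mathcal P_j$ for all $j$, and
\[
\Lambda_j:=\sum_{p\in\mathcal P_j}\frac1p\ge(kT/\eps)^2 .
\]
Let $z$ exceed all these primes. Choose $r,p_1,\dots,p_{kT}$ independently, where $r$ has the law $\rho$ of (\ref{rho}), and $p_j=p\in\mathcal P_j$ with probability $1/(\Lambda_jp)$.

We use the Tur\'an--Kubilius variance argument. The probability that $rp_j=n$ is $\rho(n)\omega_j(n)/\Lambda_j$, where $\omega_j(n)$ is the number of primes of $\mathcal P_j$ dividing $n$. Under $\rho$ the events $p\mid n$, $y<p\le z$, are independent with probabilities $1/p$. So $\omega_j$ has mean $\Lambda_j$ and variance at most $\Lambda_j$, and the law of $rp_j$ is within $\Lambda_j^{-1/2}$ of $\rho$ in $\ell^1$. Multiplication by an independent variable does not increase $\ell^1$ distances. It follows that the law of each $r_v$ is within $\eps$ of $\rho$ in $\ell^1$.

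Take $\nu$ with $s_z(\nu)=s_z\ge s$. For $c\in R_y\cap S_z$ put
\[
e(c)=\frac1{\gamma_y}\sum_{n\in F}\frac1n\,H^\nu(x_{cn}\mid x_l:\ l\in S_z,\ l<cn)\ \in[0,1].
\]
Then $\sum_c\rho(c)e(c)\ge s-\tau_K$, and so $\E\,e(r_v)\ge s-\tau_K-\eps$ for every $v$. For a fixed grid, the digits that make up $(\xi_w)_{w<v}$ have indices in $S_z$ smaller than $r_v$. Dropping conditions increases entropy, so $e(r_v)\le\int h(q_v)\,d\nu$. Let $q=q_v$, where $v$ is uniform in $V$, the grid is random, and $x$ has law $\nu$, all independently. Together with (\ref{small}), this gives (\ref{goal}).

\emph{Step 4: passage to the limit.} By (\ref{goal}), the event $g(q)>\eps$ has probability at most $\eps$. So some value of $q$ satisfies $g(q)\le\eps$ and $h(q)\ge s-\tau_K-2\eps$. Letting $\eps\to0$, we obtain a vector $q^K$ with free support and $h(q^K)\ge s-\tau_K$.

Let $K\to\infty$ along a subsequence on which all finite marginals of $q^K$ converge, and let $\mu$ be the limit measure on $\A^{S_y}$. Since $\tau_K\to0$, dominated convergence gives $s_y(\mu)\ge s$. A word of positive $\mu$-measure has positive $q^K$-measure for large $K$ in the subsequence. Thus every finite projection of the support of $\mu$ is free, and hence so is the support. \qed

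\medskip
\noindent{\bf Proof of Theorem~\ref{thm-H}(ii).}
By Proposition~\ref{free} and (\ref{inner}), $\dim_H(X)\ge s-1/y$ for all $y\ge y_0$. The reverse inequality $\dim_H(X)\le s$ was noted above. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-H}(iii).}
Let $d=\dim_M(X)$, which exists by Theorem~\ref{thm-M}(ii). A spherically symmetric set $Y$ carries a measure with $H^\mu([n])=L_Y([n])$ for all $n$. If $Y$ is as in the statement, then $s\ge d$ by (i), and the two dimensions agree by (ii).

Conversely, suppose that $s=d$. Put $y_j=2^{2^j}$, for $j$ so large that $y_j\ge y_0$. Let $\mu_J$ be given by Proposition~\ref{free} at level $y_J$, and let $\Omega_J$ be its support. By (\ref{inner}),
\[
d\le s_{y_J}(\mu_J)\le d_{y_J}(\Omega_J)\le d+1/y_J .
\]
Consequently
\begin{equation}\label{uniform}
\int_1^{y_J}\bigl(L_{\Omega_J}([t])-H^{\mu_J}([t])\bigr)\frac{dt}{t^2}\le\frac{\gamma_{y_J}}{y_J}\longrightarrow0,
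\end{equation}
and the integrand is nonnegative. Pass to a subsequence along which, for each $n$, the set $\Omega_J|_{[n]}$ is eventually constant and the marginals of $\mu_J$ on $[n]$ converge. The limits define a closed set $Y\subset X$ and a measure $\mu$ on $Y$. By (\ref{uniform}), $\mu$ is uniform on $Y|_{[n]}$ for every $n$. Hence $Y$ is spherically symmetric.

It remains to show that $Y$ is large. Let $\Omega\subset\A^{S_z}$ be free at level $z$, and let $y_0\le y\le z$. For $r\in R_y\cap S_z$ the set
\[
\Omega^r=\{(u_{rn})_{n\in S_y}:\ u\in\Omega\}
\]
is free at level $y$. Indeed, let $\phi$ be a relabeling that fixes the primes up to $y$ and maps the others onto the primes above $z$. It maps $R_y^*$ bijectively onto $R_z^*$, so the points $(x_{r\phi(n)})_{n\ge1}$, $x\in X$, realize all maps $R^*_y\to\Omega^r$.

By subadditivity, $d_z(\Omega)\le\sum_r\rho(r)\,d_y(\Omega^r)$. We keep the term $r=1$, for which $\rho(1)=\gamma_y/\gamma_z$ and $\Omega^1=\Omega|_{S_y}$, and bound the other terms by (\ref{inner}). This yields
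\[
\gamma_y\bigl(d-d_y(\Omega)\bigr)\le\gamma_z\bigl(d-d_z(\Omega)\bigr)+\gamma_z/y .
\]
Apply this with $(y,z)=(y_i,y_{i+1})$ and $\Omega=\Omega_J|_{S_z}$, for $j\le i<J$, and add. Since $d_{y_J}(\Omega_J)\ge d$,
\[
\gamma_{y_j}\bigl(d-d_{y_j}(\Omega_J)\bigr)\le C:=\sum_i\gamma_{y_{i+1}}/y_i<\infty .
\]
By dominated convergence the same bound holds with $Y$ in place of $\Omega_J$. Therefore
\[
\int_1^{y_j}\bigl(L_X([t])-L_Y([t])\bigr)\frac{dt}{t^2}\le\gamma_{y_j}\bigl(d_{y_j}(X)-d\bigr)+C=o(\log y_j).
\]
The integrand is nonnegative and $\log y_{j+1}=2\log y_j$, so the integral up to any $N$ is $o(\log N)$. With (\ref{mean}), this shows that $L_Y([n])/n\to d$ along a set of logarithmic density one. \qed

\begin{example}\label{ex}
Relabelings alone do not suffice for Theorem~\ref{thm-H}(ii). Define a binary sequence $(w^*_j)_{j\ge0}$ by letting $w^*_j=0$ exactly when, for some $i\ge1$, the residue of $j$ modulo $8^{i+1}$ is one of the last $4^i$ residues. At least $7/8$ of each initial segment of $w^*$ consists of ones. Let $W$ be the closure of the shift orbit of $w^*$, and let $\kappa(n)$ be the number of prime factors of $n$, with multiplicity. Then
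\[
X=\{x\in\Sigma_2:\ \text{there is } w\in W\text{ with } x_n\le w_{\kappa(n)}\text{ for all } n\}
\]
is a symmetric multiplicative subshift.

For $w\in W$, independent fair bits on $\{n:w_{\kappa(n)}=1\}$ give a measure on $X$ with $s_y(\mu)=\gamma_y^{-1}\sum_{n\in S_y}w_{\kappa(n)}/n$. Averaging over the shifts of $w^*$ shows that $s_y\ge7/8$ for all $y$. Hence $s(X)\ge7/8$.

On the other hand, for every $i$, each $w\in W$ has a run of $4^i$ zeros inside $[8^{i+1},3\cdot8^{i+1}]$. Let $j$ be its center and $N=\exp\exp j$. By Tur\'an's bound $\sum_{n\le N}(\kappa(n)-j)^2=O(jN)$, all but $O(2^{-i}N)$ integers $n\le N$ have $\kappa(n)$ in this run. So the ones of every $x\in X$ have lower density zero. Covering $X$ by the long words with a small proportion of ones gives $\dim_H(X)=0$.
\end{example}

\section{Generalization}\label{sec-gen}

The estimates of Section~\ref{sec-M} use only properties (a) and (b) of $L$ and its behavior under relabelings. They therefore apply to extremal problems as well as to counting problems.

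\begin{theorem}\label{thm-ext}
Let $\mathcal C$ be any family of nonempty finite subsets of $\N$ such that $rC\in\mathcal C$ for all $C\in\mathcal C$ and $r\in\N$. Consider the subsets of $[n]$ containing no member of $\mathcal C$. Let $f(n)$ be their largest size and $g(n)$ their number.

{\rm (i)} Both $f(n)/n$ and $g(n)^{1/n}$ tend to their upper limits along a set of logarithmic density one. Each upper limit is the infimum of the corresponding limits for the subfamilies consisting of the dilates of finitely many members of $\mathcal C$.

{\rm (ii)} If, for some $y_0$, the family $\mathcal C$ is also preserved by all relabelings, then $\lim f(n)/n$ and $\lim g(n)^{1/n}$ exist.
\end{theorem}

\noindent{\bf Proof.}
The indicator sequences of the sets containing no member of $\mathcal C$ form a multiplicative subshift $X\subset\Sigma_2$, and $\log_2g(n)=L_X([n])$. Also $f(n)=L([n])$ for $L(F)=\max_{x\in X}\sum_{k\in F}x_k$, a function that clearly satisfies (a) and (b). In case (ii), neither function increases under relabelings. So the convergence statements follow from the proof of Theorem~\ref{thm-M}.

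Enumerate $\mathcal C$, and let $\mathcal C_j$ consist of the dilates of its first $j$ members. Part (ii) applies to $\mathcal C_j$. Fix one of the two functions, and let $d_y$ and $d_y^{(j)}$ be the integrals of Section~\ref{sec-M} formed from it for $\mathcal C$ and $\mathcal C_j$. A finite set contains only finitely many members of $\mathcal C$, so $d_y^{(j)}$ decreases to $d_y$ by dominated convergence. The upper limit for $\mathcal C$ is thus $\inf_yd_y=\inf_j\inf_yd_y^{(j)}$, as claimed. \qed

\end{document}
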